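\documentclass[11pt,twoside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\mathbf e}
\newcommand{\mm}{\mathbf m}
\newcommand{\Bk}{\mathfrak B}
\newcommand{\En}{\mathcal E}
\newcommand{\TT}{\mathcal T}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\cof}{cof}

\begin{document}

\title[Singular minimal surfaces of bounded Morse index]{Curvature estimates and compactness for singular minimal surfaces of bounded Morse index}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a pointwise curvature estimate for two-sided stable minimal surfaces in $\R^3$ with $Y$-singularities. The constant depends only on an area bound, and the estimate holds up to the junctions, however thin the faces are. When $T$-singularities are allowed, we also bound their number and the rate at which the curvature can grow near them. A compactness theorem for soap films of bounded area and Morse index follows. Finally, we exhibit four complete embedded $Y$-singular minimal surfaces of index one other than the $Y$-catenoid.
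\end{abstract}

\maketitle

\section{Introduction}
A soap film consists of minimal faces that meet in threes along $Y$-curves, and these curves meet in fours at $T$-points \cite{Taylor}. Bernstein and Maggi \cite{BM} call such objects minimal Plateau surfaces and ask how much of the classical theory extends to them. Wang \cite{Wang1,Wang2} derived their second variation and proved that a complete two-sided stable one with quadratic area growth is flat. Matinpour \cite{Mat1} computed the Morse index of the rotational examples with one junction circle, and found that the $Y$-catenoid has index one.

For smooth surfaces, the Morse index controls the geometry through the curvature estimate for stable surfaces \cite{SSY,Schoen} and the compactness theorems that follow from it \cite{Sharp}. For Plateau surfaces this estimate was left open by Wang \cite[Section 1]{Wang2}, who pointed out that it does not follow from the Bernstein theorem, since faces may collapse in a blow-up sequence. We prove it here. Below, $A$ is the second fundamental form of the faces, $\Gamma$ is the set of $Y$-points and $\TT$ is the set of $T$-points.

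\begin{thm}\label{thm: main}
For every $\Lambda>0$ there are $C<\infty$ and $\beta\in(0,1)$ with the following property. Let $\Sigma$ be a two-sided stable minimal Plateau surface in $B_1\subset\R^3$ with area at most $\Lambda$.
\begin{enumerate}
\item[(a)] If $\Sigma$ has no $T$-points, then $|A|\le C$ on $\Sigma\cap B_{1/2}$.
\item[(b)] In general, $B_{3/4}$ contains at most $C$ points of $\TT$, and
\[
|A|(z)\le C\min\{1,\dist(z,\TT)\}^{\beta-1}\qquad\text{for }z\in(\Sigma\setminus\TT)\cap B_{1/2}.
\]
\end{enumerate}
\end{thm}

\begin{thm}\label{thm: compactness}
Let $\Sigma_j$ be two-sided minimal Plateau surfaces in an open set $U\subset\R^3$, with bounded area and Morse index at most $I$. Then a subsequence converges to a stationary varifold $V$, and there are a set $\mathcal P$ of at most $I$ points and a locally finite subset $Z$ of $U\setminus\mathcal P$ such that the following hold in $U'=U\setminus(\mathcal P\cup Z)$.
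\begin{enumerate}
\item[(a)] On each compact set and for large $j$, the surfaces $\Sigma_j$ have no $T$-points and have uniformly bounded curvature.
\item[(b)] The junctions converge to a set $\Gamma_\infty$ that is locally a finite union of $C^{1,1}$ arcs. The support of $V$ is singular at each point of $\Gamma_\infty$.
\item[(c)] In $U'\setminus\Gamma_\infty$ the convergence is smooth, with finite multiplicity.
\end{enumerate}
If the $\Sigma_j$ have no $T$-points, then $Z$ is empty.
\end{thm}

Curvature can concentrate at $\mathcal P$, as one sees by shrinking a complete surface of index one. The smooth two-sided surfaces of index one are the catenoid and Enneper's surface \cite{LR}. Matinpour \cite{Mat2} proved a partial uniqueness theorem for the $Y$-catenoid among index-one surfaces with three faces and compact junction. Unconditional uniqueness is false.

\begin{thm}\label{thm: examples}
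For $k=2,3,4,5$ there is a complete, embedded, two-sided minimal $Y$-surface in $\R^3$ with finite total curvature, exactly $k$ junction curves, all noncompact, and Morse index one.
\end{thm}

Earlier regularity results near junctions concern minimizers \cite{Taylor,CL}, or surfaces close to a multiplicity-one cone whose singular lines are triple junctions \cite{Simon,CES}, or stable varifolds with no junctions of lower density than the limit cone \cite{MW}. None of these allows several $Y$-curves to merge. Stable surfaces do allow it. The product of a line with a planar network of hexagons is stable, and the hexagons may be arbitrarily small and of very different sizes. The main issue in Theorem \ref{thm: main} is to control the curvature on the walls of such thin hexagonal tubes, which carry almost no area. We do not know whether the area bound in part (a), or two-sidedness, can be removed.

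The proof treats the two components of $A$ separately. The component that measures the twisting of a junction is continuous across it and solves a scalar equation. This gives a H\"older estimate that does not depend on the widths of the faces. The other component behaves like an electric current in the cross-section. Stability forces a Harnack inequality for the perimeter of each tube, and this rules out currents circulating around thin tubes. Section \ref{sec: background} recalls the definitions. Section \ref{sec: structure} proves the H\"older estimate, and Section \ref{sec: Y} proves Theorem \ref{thm: main}(a). Section \ref{sec: T} treats $T$-points and compactness. Section \ref{sec: examples} proves Theorem \ref{thm: examples}.

\section{Background and Notation}\label{sec: background}

\subsection{Minimal Plateau Surfaces}
Let $Y$ be the union of three half-planes meeting at $120^\circ$, and let $T$ be the cone over the edges of a regular tetrahedron centered at the origin.

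\begin{defn}[\cite{BM,Wang2}]
A relatively closed subset $\Sigma$ of an open set $U\subset\R^3$ is a \emph{minimal Plateau surface} if two conditions hold. Near each of its points, $\Sigma$ is the image of a plane, of $Y$ or of $T$ under a diffeomorphism whose differential is H\"older continuous and is orthogonal at that point. The components of the regular set, called \emph{faces}, are minimal.

We call $\Sigma$ a \emph{$Y$-surface} if $\TT=\emptyset$, and \emph{complete} if $U=\R^3$. The components of $U\setminus\Sigma$ are the \emph{cells}, and $\Sigma$ is \emph{two-sided} if the two sides of each face lie in different cells.
\end{defn}

Two-sidedness passes to smaller open sets. The faces are smooth up to $\Gamma$ by \cite{KNS}, and $\Sigma$ is a stationary varifold \cite{BM}. We regard a face together with its junction arcs as an abstract surface with boundary. On $\Gamma$, the symbol $|A|$ denotes the largest of the three boundary values.

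We say that $\Sigma$ has \emph{area ratios at most $\Lambda$} if its area in every ball $B_r(z)\subset U$ is at most $\Lambda r^2$. By monotonicity, the surface in Theorem \ref{thm: main} has area ratios at most $64\Lambda$ in $B_{7/8}$.

Along $\Gamma$, let $\tau$ be a unit tangent, $H$ the curvature vector and $\nu_1,\nu_2,\nu_3$ the outward conormals. The normals $N_i=\nu_i\times\tau$ sum to zero and differ by fixed rotations about $\tau$. With the convention $A(X,X')=D_XX'\cdot N$, it follows that
\begin{equation}\label{eq: junction}
A_i(\tau,\tau)=H\cdot N_i,\qquad \sum_iA_i(\tau,\tau)=0,\qquad A_i(\tau,N_i\times\tau)=b,
\end{equation}
where $b$ does not depend on $i$. In particular $|H|\le|A|$.

\subsection{The Index Form}
A facewise Lipschitz normal field $uN$ is \emph{admissible} if it has compact support in $\Sigma\setminus\TT$ and $u_1+u_2+u_3=0$ along $\Gamma$ with respect to the normals $N_i$. The second variation of area \cite{Wang1,Wang2} is
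\[
Q(u)=\int_\Sigma\bigl(|\nabla u|^2-|A|^2u^2\bigr)-\int_\Gamma\sum_{i=1}^3(H\cdot\nu_i)\,u_i^2 .
\]
The \emph{Morse index} is the largest dimension of a space of admissible fields on which $Q$ is negative definite. The surface is \emph{stable} if its index is zero.

By \eqref{eq: junction}, the vector $\partial_{\nu_i}N_i-(H\cdot\nu_i)N_i=b\tau+\tau\times H$ does not depend on $i$. Since $\Delta N+|A|^2N=0$, the bilinear form therefore satisfies
\begin{equation}\label{eq: translation}
Q(N\cdot v,u)=0\qquad\text{for all }v\in\R^3\text{ and all admissible }u.
\end{equation}
The next inequality underlies Wang's Bernstein theorem \cite{Wang2}.

\begin{lem}\label{lem: wang}
If $\Sigma$ is two-sided and stable in $B_R$, then $\int|A|^2\varphi^2\le\int|\nabla\varphi|^2$ for every Lipschitz $\varphi$ with compact support in $B_R$. If the area ratios are at most $\Lambda$, then for $r\le R/2$,
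\[
\int_{\Sigma\cap B_r}|A|^2\le\frac{C\Lambda}{\log(R/r)} .
\]
\end{lem}

\begin{proof}
Using logarithmic cutoffs, we may assume that $\varphi$ vanishes near $\TT$. For each cell, take $\varphi$ times the inner normal on the boundary of that cell, and zero elsewhere. This field is admissible. Sum the stability inequalities over all cells. Each face occurs twice, and the junction terms cancel because $\sum_i\nu_i=0$. The second claim follows by taking a logarithmic cutoff for $\varphi$.
\end{proof}

\section{Local Structure under a Curvature Bound}\label{sec: structure}
Throughout this section we assume that
\begin{equation}\label{eq: standing}
\begin{gathered}
\Sigma\text{ is a minimal $Y$-surface in }B_2\\
\text{with }|A|\le1\text{ and area ratios at most }\Lambda .
\end{gathered}
\end{equation}
All constants depend only on $\Lambda$. Neither stability nor two-sidedness is used.

\subsection{Faces and Junctions}

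\begin{lem}\label{lem: chart}
There is a universal $\delta>0$ such that the following hold for every point $q\in B_{3/2}$ of a face $F$, boundary included.
\begin{enumerate}
\item[(a)] Let $\Pi$ be a plane through $q$ at angle at most $1/10$ from $T_qF$. The intrinsic $\delta$-ball about $q$ in $F$ is a graph over a subset of $\Pi$, with slope at most $1/2$ and bounded Hessian. Within distance $\delta/2$ of $q$, this subset is bounded only by projections of junction arcs.
\item[(b)] If $q,q'\in\partial F$ are at distance $d\le\delta/2$ in $F$, then the tangent lines of $\Gamma$ at $q$ and $q'$ make an angle at most $C\sqrt d$.
\end{enumerate}
\end{lem}

\begin{proof}
Shortest paths in a smooth surface with boundary are $C^{1,1}$, and almost everywhere they have the acceleration of a geodesic or of the boundary \cite{ABB}. Here their curvature in $\R^3$ is therefore at most one. Hence the chord between two points of the $\delta$-ball has nearly the length of the shortest path, and makes an angle at most $1/10+3\delta$ with $\Pi$. This proves (a).

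In (b), the junction arcs through $q$ and $q'$ project to plane curves of definite length and bounded curvature. By (a), they are parts of one arc or they are disjoint. In the first case the angle is at most $Cd$. In the second case an angle larger than $C\sqrt d$ would force them to cross.
\end{proof}

We count the junctions by means of an Airy stress function. The idea is that of Maxwell's reciprocal diagrams. Compare also Serre \cite{Serre}.

\begin{lem}\label{lem: count}
There is $m=m(\Lambda)$ such that, for $z\in B_{3/2}$, at most $m$ components of $\Gamma\cap B_{1/10}(z)$ meet $B_{1/100}(z)$.
\end{lem}

\begin{proof}
Translate $z$ to the origin. Since $|H|\le1$, for each such component there is a coordinate vector $\ee$ such that the component crosses every plane $\{y\cdot\ee=c\}$ with $|c|\le1/100$, at a point where $|\tau\cdot\ee|\ge1/2$. Fix $\ee$. By Sard's theorem and the coarea formula, one of these planes is transverse to the faces and to $\Gamma$, and meets $\Sigma\cap B_{1/2}$ in a network of length at most $C$. It suffices to bound the number of vertices of this network in $B_{1/10}$ at which $|\tau\cdot\ee|\ge1/2$.

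Let $\chi\ge0$ be a cutoff supported in $B_{1/4}$ and equal to one on $B_{1/5}$. Let $t$ be the unit tangent of the network, and consider the matrix-valued measure
\[
S=\chi\,|N\times\ee|\;t\otimes t\,ds .
\]
The vector $N\times\ee$ is parallel to $t$. At a vertex the three vectors $N_i\times\ee$ sum to zero, and they all point outward or all point inward. Thus $\Div S$ has no atoms, and its total mass $M$ is at most $\int(|\nabla\chi|+\chi|A|)\,ds\le C$.

A ray with direction $\xi$ and tensor $\xi\otimes\xi\,ds$ has divergence equal to $\xi$ times the Dirac mass at its endpoint. We may therefore add to $S$ a superposition of rays of total weight $M$ and obtain a positive semidefinite, divergence-free measure $S'\ge S$ on the plane. Then $S'=\cof D^2\psi$ for a convex function $\psi$, which we normalize by $\psi\ge\psi(0)=0$. The mass of $\Delta\psi$ in the disk of radius $\rho$ is at most $C+2M\rho$. Hence $\psi$ grows at most like $C\rho$, and is $C$-Lipschitz.

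At a vertex $v$ of the kind being counted, the blow-up of $S$ is the cofactor Hessian of the support function of a triangle. The sides of this triangle are the vectors $N_i\times\ee$ turned by $90^\circ$, and its area is $\frac{\sqrt3}4|\tau\cdot\ee|$. The blow-up of $\psi$ at $v$ is the support function of the subdifferential $\partial\psi(v)$. Since $S'\ge S$, the difference of the two support functions is convex, so $\partial\psi(v)$ contains a translate of the triangle. Subdifferentials at different points have disjoint interiors, and all lie in a disk of radius $C$. This bounds the number of vertices.
\end{proof}

\subsection{Books}
For $p\in\Gamma$, put $\ee=\tau(p)$ and $x(z)=(z-p)\cdot\ee$.

\begin{defn}
A \emph{book of size $R$ at $p$} is a compact set $\Bk\subset\Sigma\cap\{|x|\le3R\}$ whose slices $\{x=\text{const}\}$ form a continuous family of embeddings of one connected graph $G$, with the following properties.
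\begin{enumerate}
\item[(a)] $G$ has at most $m$ vertices, all trivalent, and $p$ is a vertex of the slice $x=0$. Each vertex $v$ moves along a junction arc $\gamma_v(x)$ whose unit tangent satisfies $|\tau_v-\ee|\le C\sqrt R$. There are no other junction points in $\Bk$.
\item[(b)] Each edge either joins two vertices or has a free end. The former are \emph{inner edges}, and their total length is at most $R$. The latter are \emph{legs}, and each has length $3R$.
\end{enumerate}
The inner edges sweep out \emph{strips} and the legs sweep out \emph{wings}.
\end{defn}

\begin{lem}\label{lem: book}
There are $r_0>0$ and $C_0$ such that, for $p\in\Gamma\cap B_{5/4}$ and $0<r\le r_0$, there is a book at $p$ of some size $R\in[r,C_0r]$.
\end{lem}

\begin{proof}
By an edge we mean an arc of $\Sigma\cap\{x=0\}$ that starts at a junction point and continues in one face until it meets another. For small $s$, let $V(s)$ be the set of junction points reached from $p$ along edges of length at most $s$. By Lemma \ref{lem: chart}(b), the points reached in at most $m$ steps have tangent lines within $Cm\sqrt s$ of $\ee$. So the slice is transverse near these points, and they lie on different components of $\Gamma\cap B_{1/10}(p)$. By Lemma \ref{lem: count} there are at most $m$ of them. Hence they exhaust $V(s)$.

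Put $s_i=(100m)^ir$. At most $3m$ edges issue from $V(s_{3m+1})$, so for some $0\le i\le3m$ none of them has length in $(s_i,s_{i+1}]$. Take $V(s_i)$ as the vertex set, and put $R=10ms_i$. Each edge at a vertex has length at most $R/(10m)$ or more than $10R$. The short edges are the inner edges, and the initial segments of the long ones are the legs.

For each edge, apply Lemma \ref{lem: chart}(a) at an endpoint, with a plane parallel to $\ee$ and to the initial direction of the edge. By Lemma \ref{lem: chart}(b), all boundary arcs within distance $20R$ in this chart are disjoint graphs over the $x$-axis with slope at most $C\sqrt R$. So the edges persist for $|x|\le3R$, and their lengths change by an arbitrarily small multiple of $R$ if $r_0$ is small.
\end{proof}

We only use the books just constructed, and we take $r_0$ small. The edges of each slice are then nearly straight and meet at nearly $120^\circ$. A vertex that is extreme in some direction must carry a leg. The legs are too long to lie in a bounded complementary region of $G$. We call these bounded regions \emph{meshes}. By Gauss--Bonnet, a mesh has six sides. The sides are distinct edges, since a repeated edge would occur as two opposite sides, and the two sides between them would close up.

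In the chart above, a strip has the form $\{g_v(x)\le y\le g_w(x)\}$ with $|g_v''|,|g_w''|\le C$. Its width $g_w-g_v$ is comparable to the length $\ell(x)$ of the edge, and Lemma \ref{lem: chart}(b) gives
\begin{equation}\label{eq: tilt}
|\tau_w-\tau_v|+|g_w'-g_v'|\le C\sqrt\ell .
\end{equation}
Let $e_1$ be the unit tangent field of the curves $y=(1-\lambda)g_v+\lambda g_w$, $0\le\lambda\le1$, on each strip, and of the curves $y=g_v+\text{const}$ on each wing. Then $e_1=\tau_v$ along $\gamma_v$. Put $e_2=N\times e_1$ and $\omega=\langle\nabla e_1,e_2\rangle$. These curves have bounded curvature, and on a strip their slope has $y$-derivative $(g_w'-g_v')/(g_w-g_v)$. Hence
\begin{equation}\label{eq: omega}
|\omega(e_1)|\le C,\qquad |\omega|\le C\ell^{-1/2}\ \text{on strips},\qquad|\omega|\le C\ \text{on wings}.
\end{equation}
In particular $\int_\Bk|\omega|^2\le CR$, whatever the widths of the strips.

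\subsection{A H\"older Estimate}
On a book, write
\[
a=A(e_1,e_1),\qquad b=A(e_1,e_2).
\]
Reversing $N$ changes the sign of $a$ and preserves $b$. By \eqref{eq: junction}, $b$ is a continuous function on the whole book.

\begin{prop}\label{prop: holder}
Let $d$ be the smaller of $1$ and the intrinsic distance to $\Gamma$. There is $\mu=\mu(\Lambda)\in(0,\frac12]$ such that
\[
|\nabla A|\le Cd^{\mu-1}\qquad\text{on }(\Sigma\setminus\Gamma)\cap B_1 .
\]
In a book contained in $B_1$, the oscillation of $a$ and of $b$ along an edge, or along a part of an edge, of length $\ell$ is at most $C\ell^\mu$.
\end{prop}

\begin{proof}
\noindent Step 1. \emph{The equation for $b$.}
The components of $\nabla A$ are $Da=da-2b\omega$ and $Db=db+2a\omega$. The Codazzi equations read $Da(e_2)=Db(e_1)$ and $Da(e_1)=-Db(e_2)$. So $|\nabla A|=2|Db|$, and $d\psi\wedge Da$ is $\langle d\psi,Db\rangle$ times the area form, for any function $\psi$.

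Let $\psi$ be Lipschitz on $\Bk$, continuous across the junctions, and zero near the outer boundary. The integral of $d\psi\wedge da$ over a strip or wing does not depend on the choice of $N$. At a junction, the normals $N_i$ induce the same boundary orientation on the three faces, and $\sum_ia_i=0$. Stokes' theorem therefore gives $\int_\Bk d\psi\wedge da=0$. It follows that
\begin{equation}\label{eq: weak}
\Bigl|\int_\Bk\langle d\psi,db\rangle\Bigr|\le C\int_\Bk|d\psi|\,|\omega| .
\end{equation}

\medskip
\noindent Step 2. \emph{Caccioppoli and Poincar\'e inequalities.}
For $i=1,2$, let $\Bk_i$ be the part of the book where $|x|\le iR$ and, on the wings, $|y-g_v|\le iR$. Let $\varphi$ be one on $\Bk_1$ and zero outside $\Bk_2$, with $|d\varphi|\le C/R$. For a constant $c$, the choice $\psi=(b-c)\varphi^2$ in \eqref{eq: weak}, together with \eqref{eq: omega}, gives
\begin{equation}\label{eq: cacc}
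\int_{\Bk_1}|\nabla A|^2\le\frac C{R^2}\int_{\Bk_2\setminus\Bk_1}(b-c)^2+CR .
\end{equation}
Taking $c=0$ shows that the left side is at most $C$.

The part of $\Bk_2\setminus\Bk_1$ on one wing is, after scaling, uniformly bi-Lipschitz to a fixed U-shaped domain. So the Poincar\'e inequality holds there. Let $c$ be the mean of $b$ on one such part. For $R\le|x|\le2R$, the slice of $\Bk_2$ is connected and has length at most $CR$. On this slice,
\[
(\operatorname{osc}b)^2\le CR\int|db|^2\,ds .
\]
Integration in $x$ controls $b-c$ on $\Bk_2\cap\{|x|\ge R\}$. This region contains a fixed proportion of each U-shaped part, so it also controls the other means. Thus
\[
\int_{\Bk_2\setminus\Bk_1}(b-c)^2\le CR^2\int_{\Bk_2\setminus\Bk_1}|db|^2\le CR^2\Bigl(\int_{\Bk_2\setminus\Bk_1}|\nabla A|^2+R\Bigr).
\]

\medskip
\noindent Step 3. \emph{Decay.}
We use Widman's hole-filling argument \cite{Widman}. Let $\En(r)$ be the integral of $|\nabla A|^2$ over the intrinsic $r$-ball of $\Sigma$ about $p$. The set $\Bk_1$ contains the ball of radius $R/2$, and $\Bk_2$ lies in the ball of radius $10R$. By Step 2 and Lemma \ref{lem: book}, there is $\theta<1$ such that
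\[
\En(r_0/2)\le C,\qquad\En(r/2)\le\theta\,\En(10C_0r)+Cr\quad\text{for }r\le r_0 .
\]
Iteration gives $\En(r)\le Cr^{2\mu}$ for $r\le r_0/2$ and every $p\in\Gamma\cap B_{5/4}$.

Inside a face, Simons' identity gives $\Delta|\nabla A|^2\ge-C|\nabla A|^2$. If $d(z)\le r_0/4$, take for $p$ a nearest junction point. The mean value inequality then yields $|\nabla A|^2(z)\le Cd^{-2}\En(2d)\le Cd^{2\mu-2}$. For larger $d$ the claim is the usual interior estimate.

Along an edge of a book, $d$ is comparable to the distance to the nearer vertex. The last assertion follows by integrating the bounds on $\nabla A$ and $\omega$.
\end{proof}

\section{The Curvature Estimate for \texorpdfstring{$Y$}{Y}-Surfaces}\label{sec: Y}

\subsection{Thin Tubes}
Let $D$ be a mesh of a book, and let $\partial D_x$ be its boundary in the slice at $x$. Write $L_D(x)$ for the length of $\partial D_x$, and put
\[
P(x)=\int_{\partial D_x}\frac{e_1\cdot\ee}{|\nabla x|}\,ds .
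\]
This is the flux of $e_1$ through $\partial D_x$. Since $e_1\cdot\ee\le|\nabla x|\le1$, the ratio $P/L_D$ is close to one when $e_1$ is close to $\ee$. The next lemma is in the spirit of Pogorelov's argument \cite{Pog}. Its constant does not depend on the size of the mesh.

\begin{lem}\label{lem: tube}
Assume \eqref{eq: standing} and that $\Sigma$ is stable. For every mesh of a book of size $R\ge r_0$,
\[
\int_{-R}^R\Bigl(\frac{P'}P\Bigr)^2dx\le C .
\]
\end{lem}

\begin{proof}
Let $S$ be the tube formed by the six strips around $D$, and let $f=f(x)$ have compact support in $(-3R,3R)$. The field equal to $f$ times the outer normal on $S$, and to zero elsewhere, is admissible.

On each strip the Gauss curvature is $K=-\frac12|A|^2=\Div\bigl(\nabla_{e_1}e_1-(\Div e_1)e_1\bigr)$. Along a junction, the conormal component of the vector field in this formula is $H\cdot\nu$. Integration by parts therefore removes the junction term of $Q$ and gives
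\begin{equation}\label{eq: tube}
0\le Q(f)=\int_S|\nabla f|^2+Kf^2+\bigl\langle\nabla f^2,(\Div e_1)e_1-\nabla_{e_1}e_1\bigr\rangle .
\end{equation}

Since $e_1$ is tangent to the junctions, the divergence theorem and the coarea formula give $P'=\int_{\partial D_x}|\nabla x|^{-1}\Div e_1\,ds$. By \eqref{eq: omega}, we have $|\nabla_{e_1}e_1|\le C$, and both $\int_{\partial D_x}|\Div e_1|\,ds$ and the oscillation of $e_1$ on $\partial D_x$ are at most $C\sqrt P$. Hence
\[
\int_{\partial D_x}\frac{(e_1\cdot\ee)\Div e_1}{|\nabla x|}\,ds=c(x)P'+O(P),
\]
where $c=\tau_v\cdot\ee\in[\frac9{10},1]$ for a vertex $v$ of $D$. Since $K\le0$ and $L_D\le2P$, inequality \eqref{eq: tube} implies
\[
0\le\int\bigl(2Pf'^2+2cff'P'+CP|ff'|\bigr)\,dx .
\]

Put $h=P'/P$ and $f=\varphi P^{-1/2}$, where $\varphi$ is a cutoff equal to one on $[-R,R]$. Then
\[
0\le\int\Bigl(2\bigl(\varphi'-\tfrac12\varphi h\bigr)^2+2c\varphi h\bigl(\varphi'-\tfrac12\varphi h\bigr)+C\bigl|\varphi\bigl(\varphi'-\tfrac12\varphi h\bigr)\bigr|\Bigr)dx .
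\]
The coefficient of $\varphi^2h^2$ is $\frac12-c\le-\frac25$, and the other terms are at most linear in $\varphi h$. Young's inequality gives $\int\varphi^2h^2\le C\int(\varphi'^2+\varphi^2)\le C$.
\end{proof}

\subsection{Small Total Curvature}
The following is the analogue, for stable $Y$-surfaces, of the small-curvature estimate of Choi and Schoen \cite{CS}. It does not require two-sidedness.

\begin{thm}\label{thm: epsilon}
Let $\Sigma_j$ be stable minimal $Y$-surfaces in $B_2$ with area ratios at most $\Lambda$. If $\int_{\Sigma_j}|A|^2\to0$, then $\sup_{\Sigma_j\cap B_1}|A|\to0$.
\end{thm}

\begin{proof}
\noindent Step 1. \emph{Reduction to a collapsing cluster.}
Suppose the conclusion fails. We pass to subsequences freely and usually omit $j$. Center at a maximum point of $(\frac32-|z|)|A|(z)$ and rescale. We may then assume \eqref{eq: standing} and $|A|(0)\ge\eta$ for a fixed $\eta>0$.

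By Proposition \ref{prop: holder}, $A\to0$ at points of $B_{1/2}$ where $d$ is bounded below. So $d(0)\to0$. Integrating the bound for $\nabla A$ along a shortest path to $\Gamma$, we find junction points $p\to0$ with $|A|(p)\ge\eta/2$.

Take the books at $p$ given by Lemma \ref{lem: book} with $r=r_0$. We may assume that $\ee$ and the plane graph $G$ are fixed, and that the lengths and initial directions of the edges at $x=0$ converge. Let $G'$ be the largest connected subgraph containing $p$ whose edges have length tending to zero. It may be a single vertex. Call its edges \emph{thin}, and call the other edges at its vertices \emph{thick}. There is a thick edge, because $G$ is connected and has a leg. A bounded region of $G'$ is too small to contain a thick edge, so it is a mesh of $G$.

Below, $o(1)$ denotes a quantity that tends to zero along every sequence of slices $x=x_j\to0$. In such slices the thin edges have length $o(1)$, and the thick edges have length bounded below. On $G'$ we have $e_1=\ee+o(1)$ by \eqref{eq: tilt}. If $H_v(x)$ is the curvature vector of $\gamma_v$, this gives $H_v\cdot\ee=o(1)$ and $\gamma_v''=H_v+o(1)$.

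Proposition \ref{prop: holder} gives $A=o(1)$ on the thick edges, up to their endpoints. It also shows that $a$ and $b$ have oscillation $o(1)$ on each thin edge. Since $b$ is continuous, $b=o(1)$ on $G'$. By \eqref{eq: junction}, we reach a contradiction once we prove that $H_v=o(1)$ at every vertex of $G'$.

\medskip
\noindent Step 2. \emph{Mesh currents.}
To an edge leaving $v$ with limiting direction $t$, assign the number $H_v\cdot(t\times\ee)$. The three numbers at $v$ sum to zero. On a thick edge the number is $o(1)$. At the two ends of a thin edge the numbers are opposite up to $o(1)$, because $a$ has small oscillation.

Up to $o(1)$, we therefore have a divergence-free flow on $G'$. The space of such flows is spanned by the boundaries of the meshes. Hence there are bounded continuous functions $\sigma_D(x)$, one for each complementary region $D$ of $G'$, with $\sigma_D=0$ for the unbounded region, such that
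\begin{equation}\label{eq: current}
H_v\cdot n=\sigma_D-\sigma_{D'}+o(1).
\end{equation}
Here $n$ is the limiting normal of any edge at $v$, pointing from the region $D$ on one side to the region $D'$ on the other. The two regions may coincide. It suffices to prove that $\sigma_D=o(1)$ for every mesh of $G'$.

Lemma \ref{lem: tube} gives $|\log P(x)-\log P(0)|\le C\sqrt{|x|}$, and therefore
\begin{equation}\label{eq: harnack}
L_D(x)=(1+o(1))\,L_D(0).
\end{equation}
We may assume that all ratios $L_D(0)/L_{D'}(0)$ converge in $[0,\infty]$. This sorts the meshes into finitely many orders of magnitude. We argue by induction, starting with the largest.

Let $\varepsilon=\varepsilon_j\to0$ be the value of $L_D(0)$ for a mesh of the order under consideration. Call a mesh \emph{large}, \emph{critical} or \emph{small} according as $L_D(0)/\varepsilon$ tends to infinity, to a positive number or to zero. The unbounded region counts as large. By induction, $\sigma_D=o(1)$ for large $D$. Fix $x_j\to0$. We must show that $\sigma_D(x_j)\to0$ for critical $D$.

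\medskip
\noindent Step 3. \emph{The currents vanish on average at scale $\sqrt\varepsilon$.}
Let $\bar\sigma_D(s)$ be a weak-$*$ limit of $\sigma_D(x_j+\sqrt\varepsilon\,s)$ on bounded intervals. It is zero for large $D$. For any other mesh, put
\[
\widetilde L_D=\sum_{E}(\gamma_w-\gamma_v)\cdot t_E .
\]
The sum is over the six sides $E=vw$ of $D$, oriented counterclockwise, and $t_E$ is the constant limiting direction of $E$. Then $\widetilde L_D=(1+o(1))L_D$. By \eqref{eq: harnack}, the function $\varepsilon^{-1}\widetilde L_D(x_j+\sqrt\varepsilon\,s)$ converges locally uniformly to a constant. So its second derivative $\widetilde L_D''(x_j+\sqrt\varepsilon\,s)$ tends to zero in distributions.

Consecutive sides $E,E'$ with outer normals $n_E,n_{E'}$ satisfy $t_E-t_{E'}=(n_E+n_{E'})/\sqrt3$. If $D_E$ denotes the region across $E$, then \eqref{eq: current} gives
\[
\widetilde L_D''=\frac2{\sqrt3}\sum_E(\sigma_D-\sigma_{D_E})+o(1).
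\]
Hence $\sum_E(\bar\sigma_D-\bar\sigma_{D_E})=0$ almost everywhere, for every $D$ that is not large. The dual graph is connected, so the discrete maximum principle gives $\bar\sigma_D=0$ for all $D$. By \eqref{eq: current}, $\gamma_v''(x_j+\sqrt\varepsilon\,s)$ tends weakly to zero for every vertex of $G'$.

Now let $vw$ be a side of a critical mesh, and put $\xi=\gamma_w-\gamma_v$. For fixed $M>0$, Taylor's formula gives
\[
M\sqrt\varepsilon\,\xi'(x_j)=\xi(x_j+M\sqrt\varepsilon)-\xi(x_j)-\varepsilon\int_0^M(M-s)\,\xi''(x_j+\sqrt\varepsilon\,s)\,ds .
\]
For large $j$, the first two terms on the right are at most $C\varepsilon$ by \eqref{eq: harnack}, with $C$ independent of $M$. The last term is $o(\varepsilon)$. Since $M$ is arbitrary, we obtain the following improvement of \eqref{eq: tilt}:
\begin{equation}\label{eq: better tilt}
|\tau_w-\tau_v|(x_j)=o(\sqrt\varepsilon).
\end{equation}

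\medskip
\noindent Step 4. \emph{The currents vanish pointwise.}
Let $D$ be critical, and let $\tau_0$ be the junction tangent at one vertex of $\partial D_{x_j}$. Follow the outer normal $N$ of the tube once around $\partial D_{x_j}$, and record the polar angle of its projection to $\tau_0^\perp$. Along a side with unit tangent $t$, this angle has derivative
\[
-\frac{A(t,\tau_0\times N)}{|\tau_0\times N|^2}=-A(e_2,e_2)+o(1)=\sigma_D-\sigma_{D_E}+o(1).
\]
At a vertex $v$, the normal turns by exactly $\pi/3$ in the plane $\tau_v^\perp$. Projection to $\tau_0^\perp$ changes this angle by $O(|\tau_v-\tau_0|^2)$, which is $o(\varepsilon)$ by \eqref{eq: better tilt}. The total increment is a multiple of $2\pi$ and tends to $2\pi$, so it equals $2\pi$.

Let $\sigma_D^*=\lim\sigma_D(x_j)$ and $\ell_E^*=\lim\ell_E(x_j)/\varepsilon$. Subtracting the six angles $\pi/3$ and dividing by $\varepsilon$, we get
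\begin{equation}\label{eq: voltage}
\sum_E\ell_E^*\,(\sigma_D^*-\sigma_{D_E}^*)=0\qquad\text{for every critical }D .
\end{equation}

Suppose that the maximum of $\sigma_D^*$ over the critical meshes is positive, and let $\mathcal S$ be the set of critical meshes attaining it. If $\ell_E^*>0$, then $D_E$ is critical or large. So for $D\in\mathcal S$ all terms of \eqref{eq: voltage} are nonnegative, and $\ell_E^*>0$ forces $D_E\in\mathcal S$. The union of the closed meshes of $\mathcal S$ is then a bounded plane set whose boundary has length $o(\varepsilon)$. But it contains a nearly straight edge of length comparable to $\varepsilon$, and every line meeting that edge meets the boundary. This is impossible.

The same argument applies to the minimum. Hence $\sigma_D^*=0$ for every critical mesh, which completes the induction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm: main}(a)]
By Theorem \ref{thm: epsilon} and scaling, there is $\varepsilon_0(\Lambda)>0$ such that $\int_{B_{2r}(z)}|A|^2\le\varepsilon_0$ implies $|A|(z)\le1/r$, whenever $B_{2r}(z)\subset B_{7/8}$. By Lemma \ref{lem: wang}, this hypothesis holds for all $z\in\Sigma\cap B_{1/2}$ with a radius $r$ depending only on $\Lambda$.
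\end{proof}

\section{\texorpdfstring{$T$}{T}-Points and Compactness}\label{sec: T}

\subsection{Blow-Ups at \texorpdfstring{$T$}{T}-Points}
Cut $T$ by a plane that meets one of its four rays at a right angle, keep the side containing the vertex, and add its mirror image. The result is a flat Plateau surface $W$ with two $T$-points \cite{Wang2}. Shrinking $W$ gives the \emph{prism cone}. A \emph{model} is a set similar to $T$, to $W$ or to the prism cone.

Put $\alpha=\arccos(-\frac13)$. Every face angle of $T$ and $W$ is $\alpha$. In the prism cone, the three faces in which two corners have merged have angle $2\alpha-\pi$. Up to rotation, the links of $T$ and of the prism cone are the only geodesic nets on the sphere with $120^\circ$ angles and their respective combinatorial types \cite{Taylor}.

A \emph{blow-up sequence} is a sequence of two-sided stable minimal Plateau surfaces $\Sigma_j$ in $B_{R_j}$, with $R_j\to\infty$ and bounded area ratios. It is \emph{finite} if the number of $T$-points in each fixed ball is bounded. In that case we may assume that the $T$-points converge to a locally finite set $Z$. By Lemma \ref{lem: wang} and Theorem \ref{thm: epsilon}, $A\to0$ locally uniformly away from $Z$.

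Fix a small $\delta_1>0$. A sphere $\partial B_r(p)$ is \emph{standard} if one of the following holds.
\begin{enumerate}
\item[(i)] $\Sigma\cap B_r(p)$ is homeomorphic to $T$, and in $B_2\setminus B_{1/2}$ the surface $(\Sigma-p)/r$ is facewise $\delta_1$-close in $C^1$, with multiplicity one, to a rotation of $T$.
\item[(ii)] $\Sigma\cap B_r(p)$ is homeomorphic to $W$, and the same closeness holds with a rotation of the prism cone.
\end{enumerate}
A point $z\in Z$ is \emph{tame} if there are $z_j\to z$ such that, for each sufficiently small fixed $r$, the sphere $\partial B_r(z_j)$ is standard for large $j$.

\begin{lem}\label{lem: model}
Suppose that $Z\ne\emptyset$ and that all its points are tame. Then a subsequence converges to a model with vertex set $Z$. Away from $Z$, the convergence is facewise $C^1$ and has multiplicity one.
\end{lem}

\begin{proof}
Near $z\in Z$, the limit has planar faces and straight junctions, and it is close to a cone in every small annulus. So it is a cone there, and hence it is $T$ or the prism cone.

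Follow a face of $\Sigma_j$ outward from a corner near $z$. Away from $Z$, Lemma \ref{lem: chart} represents it locally as a graph bounded by nearly straight arcs, and two such arcs that approach each other become parallel. Thus a piece of positive limiting width cannot pinch off. If the face reaches another point of $Z$, it is one of the sectors there. In the limit we obtain a complete flat surface, immersed in a plane, with locally convex polygonal boundary. This is a convex polygon $F$, possibly unbounded.

Since $F$ has a corner, each of its sides ends at a corner, and the other two faces along that side have corners at the same point. These polygons therefore fit together into a complex without free sides. Let $M$ be its component containing $z$.

Each $T$-point of $\Sigma_j$ that converges to a corner of $F$ along the face contributes $\pi-\alpha$ to the total exterior angle. Since $5(\pi-\alpha)<2\pi<6(\pi-\alpha)$, the polygon is unbounded. Its total exterior angle is then at most $\pi<3(\pi-\alpha)$, so it carries at most two $T$-points. Any two junction arcs at a $T$-point lie on a common face. Hence at most one of the four arcs remains bounded, and $M$ is a model.

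For $L_j\to\infty$ slowly, $M$ is the limit of one component of $\Sigma_j\cap B_{L_j}$. The other components avoid the standard balls about the vertices of $M$, and each lies in one complementary region of that component. Those in a given region converge to a stationary varifold in $\R^3$, with bounded area ratios, supported in a closed cell of $M$. This cell lies in a wedge of angle $120^\circ$. A stationary cone in a half-space lies in the boundary plane, so the tangent cone at infinity of this varifold is zero. By monotonicity the varifold is zero, and the other components leave every compact set.
\end{proof}

\begin{lem}\label{lem: tame}
A point $z\in Z$ that is the limit of at most two $T$-points is tame.
\end{lem}

\begin{proof}
Suppose first that there is one $T$-point $p_j\to z$. Sufficiently small spheres about $p_j$ are standard, by the definition of a Plateau surface. Let $r_j>0$ be the infimum of the radii that are not standard. If $r_j\to0$ along a subsequence, rescale by $1/r_j$ about $p_j$. The new sequence is finite, with $Z=\{0\}$, and the origin is tame. By Lemma \ref{lem: model} it converges to $T$. Then all radii in $[r_j/2,2r_j]$ are standard for large $j$, a contradiction.

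Suppose next that there are two $T$-points $p_j,q_j$ at distance $\varepsilon_j\to0$. After rescaling by $1/\varepsilon_j$, the first case and Lemma \ref{lem: model} give convergence to $W$. So there is $L_0$ such that, for each fixed $L$, all spheres about $p_j$ with radii in $[L_0\varepsilon_j,L\varepsilon_j]$ are standard for large $j$. Let $r_j$ be the infimum of the radii above $L_0\varepsilon_j$ that are not standard. Then $r_j/\varepsilon_j\to\infty$. If $r_j\to0$ along a subsequence, rescaling by $1/r_j$ gives convergence to the prism cone and the same contradiction.
\end{proof}

\begin{prop}\label{prop: blowup}
Every blow-up sequence with a $T$-point at the origin has a subsequence to which Lemma \ref{lem: model} applies. In particular, each fixed ball contains at most two $T$-points for large $j$.
\end{prop}

\begin{proof}
Let $\rho_j(z)$ be the radius of the smallest closed ball about $z$ that contains three $T$-points. Suppose that $\rho_j(0)$ is bounded along a subsequence. Center at a maximum point of $(R_j/2-|z|)/\rho_j(z)$ and rescale. This gives a blow-up sequence with $\rho_j(0)=1$ and with $\rho_j\ge\frac12$ on balls of radii tending to infinity. It is finite, and all points of $Z$ are tame by Lemma \ref{lem: tame}. By Lemma \ref{lem: model}, $B_2$ contains at most two $T$-points for large $j$, a contradiction.

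So $\rho_j(0)\to\infty$, and Lemmas \ref{lem: tame} and \ref{lem: model} apply to the original sequence.
\end{proof}

\subsection{The Estimate near \texorpdfstring{$T$}{T}-Points}

\begin{proof}[Proof of Theorem \ref{thm: main}(b)]
\noindent Step 1. \emph{Counting.}
By Proposition \ref{prop: blowup}, there is $r_1(\Lambda)>0$ such that $B_{r_1}(p)$ contains at most two $T$-points whenever $p\in\TT\cap B_{3/4}$. A covering argument bounds the number of $T$-points. By part (a), it remains to estimate $A$ within a small fixed distance of $\TT$.

\medskip
\noindent Step 2. \emph{A tilt inequality.}
We adapt an inequality of Schoen, for which see \cite{SS}. Suppose that on a ball we are given a facewise constant unit vector $N^0$, changing sign with $N$, such that $\sum_iN_i^0=0$ along $\Gamma$. Let $\varphi$ be a cutoff in this ball that vanishes near $\TT$. Sum $Q$ over the three components of a vector. From \eqref{eq: translation} and $\sum_i\nu_i=0$ we obtain
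\begin{gather*}
Q(\varphi N)=\int|\nabla\varphi|^2,\qquad Q(\varphi N^0)=\int|\nabla\varphi|^2-|A|^2\varphi^2,\\
Q(\varphi N,\varphi N^0)=\int(N\cdot N^0)|\nabla\varphi|^2-\varphi\,\langle\nabla\varphi,\nabla(N\cdot N^0)\rangle .
\end{gather*}
Now $Q(\varphi(N-N^0))\ge0$ and $|\nabla(N\cdot N^0)|\le|A|\,|N-N^0|$. Therefore
\begin{equation}\label{eq: schoen}
\int|A|^2\varphi^2\le C\int|N-N^0|^2|\nabla\varphi|^2 .
\end{equation}
Logarithmic cutoffs remove the restriction near $\TT$.

\medskip
\noindent Step 3. \emph{Decay.}
For $p\in\TT\cap B_{3/4}$, put $\mathcal K(r)=\int_{B_r(p)}|A|^2$. We claim that, after decreasing $r_1$, for all $r\le r_1$,
\begin{equation}\label{eq: decay}
\mathcal K(r)\le C\bigl(\mathcal K(20r)-\mathcal K(r)\bigr),\qquad r|A|(z)\le C\,\mathcal K(2r)^{\mu/(2+2\mu)},
\end{equation}
where $z\in\Sigma$ is any point with $|z-p|=\dist(z,\TT)=r$. Arguing by contradiction, it suffices to prove this with $r=1$, and with $C$ independent of $j$, along a blow-up sequence converging to a model $M$.

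Choose $s\in\{1,10\}$ so that $M$ has no vertex in $\{s/2\le|z|\le3s\}$, and put $\eta^2=\mathcal K(2s)-\mathcal K(s)$. Each face of $\Sigma_j\cap B_{2s}$ meets $B_{2s}\setminus B_s$ in a connected, uniformly Lipschitz domain. By the Poincar\'e and trace inequalities, $N$ is within $C\eta$ of its mean in $L^2$ of this domain and of its boundary. So the means have length $1+O(\eta)$, and they sum to $O(\eta)$ around each junction crossing the annulus.

Up to $O(\eta)$, the means are thus the edge vectors of the polyhedron dual to the net $M\cap\partial B_s$. This is a tetrahedron or a triangular bipyramid with edges of length $1+O(\eta)$. It is within $O(\eta)$ of one with unit edges, and we take the edge vectors of the latter as $N^0$. They also sum to zero along the bounded junction, if there is one, since this corresponds to the equator of the bipyramid. Now \eqref{eq: schoen} gives $\mathcal K(s)\le C\eta^2$, which implies the first inequality.

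Near $z$, the surfaces converge with multiplicity one to a plane or to $Y$. Move a small distance $\rho$ from $z$ into its face, away from the junction. Proposition \ref{prop: holder} and the interior estimate give $|A|(z)\le C\rho^\mu+C\rho^{-1}\mathcal K(2)^{1/2}$. Optimizing in $\rho$ gives the second inequality.

By Lemma \ref{lem: wang}, $\mathcal K(r_1)\le C$. Iterating the first inequality in \eqref{eq: decay} bounds $\mathcal K(r)$ by a constant times a positive power of $r$. The second then gives $|A|(z)\le Cr^{\beta-1}$.
\end{proof}

\subsection{Bounded Index}

\begin{proof}[Proof of Theorem \ref{thm: compactness}]
Pass to a subsequence that converges as varifolds. If a further subsequence is unstable in balls shrinking to a point of $U$, pass to it, put that point in $\mathcal P$, and repeat with other points. Fields with disjoint supports are $Q$-orthogonal, so this stops after at most $I$ steps. Every point of $U\setminus\mathcal P$ then has a ball in which $\Sigma_j$ is stable for large $j$. By Theorem \ref{thm: main}, we may assume that the $T$-points converge in $U\setminus\mathcal P$ to a locally finite set $Z$, and (a) holds.

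By Lemma \ref{lem: count}, the junctions in a small ball of $U'$ lie on a bounded number of arcs of bounded curvature. A subsequence of these converges in $C^1$ to $C^{1,1}$ arcs. Away from the limit arcs, the $\Sigma_j$ are smooth embedded minimal surfaces with bounded area and curvature. This gives (c).

Finally, let $z\in\Gamma_\infty$. Take books at junction points tending to $z$, and form the collapsing graph $G'$ as in the proof of Theorem \ref{thm: epsilon}. For each direction $u\perp\ee$, a vertex of $G'$ that is extreme in the direction $u$ has an edge whose limiting direction is within $60^\circ$ of $u$. This edge must be thick. The faces swept out by thick edges converge to pieces of the support of $V$ through $z$, and their tangent half-planes do not lie in one plane. So $z$ is singular.
\end{proof}

\section{Finned Catenoids of Index One}\label{sec: examples}

\subsection{The Surfaces}
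The curved faces below are pieces of Bonnet's classical minimal surfaces with planar lines of curvature \cite{Nitsche}. Fix $k\in\{2,3,4,5\}$ and put
\[
\theta=\frac\pi k,\qquad\kappa=\frac1{2\sin\theta}\in[\tfrac12,1),\qquad\kappa'=\sqrt{1-\kappa^2}.
\]
Define $s_0\in(0,\frac\pi2]$ by $\cos s_0=\frac2{\sqrt3}\cos\theta$, so that $\sin s_0=\frac2{\sqrt3}\kappa'\sin\theta$. For $|s|\le s_0$ and $t\in\R$, let
\[
X(s,t)=\bigl(\kappa s_0\cot\theta+\kappa'\cos s\cosh t,\ \kappa s+\sin s\cosh t,\ t+\kappa\cos s\sinh t\bigr).
\]
This map is harmonic and conformal, with $|X_s|=\lambda=\cosh t+\kappa\cos s$. A unit normal is
\[
n=\lambda^{-1}\bigl(\cos s+\kappa\cosh t,\ \kappa'\sin s,\ -\kappa'\sinh t\bigr),\qquad n_s=\kappa'\lambda^{-2}X_s .
\]
The differential of $(s,t)\mapsto(\kappa X_2,X_3)$ has positive definite symmetric part, so $X$ is injective. With $\mm=(-\sin\theta,\cos\theta,0)$,
\[
X\cdot\mm=\kappa(s-s_0)\cos\theta+\tfrac{\sqrt3}2\cosh t\,\sin(s-s_0).
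\]
Together with the symmetry $s\mapsto-s$, this shows that the face lies in the wedge of azimuths $[-\theta,\theta]$ and meets its walls only at $s=\pm s_0$. One checks in the same way that $n\cdot\mm<0$, so the horizontal part of $n$ points strictly into this wedge.

The curve $s=s_0$ has height $t+\kappa\cos s_0\sinh t$ and distance $\kappa s_0/\sin\theta+\frac2{\sqrt3}\kappa'\cosh t$ from the axis. The \emph{fin} is the part of the wall beyond this curve. Let $\zeta$ be the unit normal of the curve that points into the fin. Along the curve,
\[
\nu=\lambda^{-1}X_s=\tfrac{\sqrt3}2\mm+\tfrac12\zeta,\qquad n=-\tfrac12\mm+\tfrac{\sqrt3}2\zeta,\qquad H=h\zeta,\quad h=\frac{2\kappa'}{\sqrt3\,\lambda^2}>0 .
\]
Thus the face, its mirror image in the wall and the fin meet at $120^\circ$. Moreover,
\begin{equation}\label{eq: robin}
\partial_\nu n-\tfrac h2\,n=h\,\mm .
\end{equation}

Let $\Sigma^k$ be the union of the rotations of the face and the fin by multiples of $2\theta$. It is a complete embedded minimal $Y$-surface with $k$ junctions, and it is two-sided with $k+1$ cells. Since $|X|\ge\kappa'\cosh t$ and $|A|^2=2\kappa'^2\lambda^{-4}$, it has quadratic area growth and finite total curvature.

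\subsection{The Index}

\begin{proof}[Proof of Theorem \ref{thm: examples}]
The surface $\Sigma^k$ is not flat, so it is unstable by Lemma \ref{lem: wang}. We show that its index is at most one.

Let $f_1,\dots,f_k$ be the values of an admissible field on the curved faces, with respect to the rotated normals $n$. On the fin between two consecutive faces, the boundary value is $\pm(f_i-f_{i+1})$. Discarding the Dirichlet energy of the fins gives
\[
Q\ge Q_0(f)=\sum_iq(f_i)+\sum_i\int_{\Gamma_i}h\,(f_i-f_{i+1})^2,
\]
where $\Gamma_i$ is the junction between those faces and, on one curved face $F$,
\[
q(f)=\int_F\bigl(|\nabla f|^2-|A|^2f^2\bigr)-\int_{\partial F}\tfrac h2f^2 .
\]
It suffices to show, for each $L$, that $Q_0$ has at most one negative eigenvalue on $\{|t|\le L\}$ with Dirichlet condition at $t=\pm L$.

\medskip
\noindent Step 1. \emph{The form $q$ has at most one negative eigenvalue.}
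If $w$ is a component of $n$, integration by parts gives
\begin{equation}\label{eq: ground}
q(wg)=\int_Fw^2|\nabla g|^2+\int_{\partial F}g^2\,w\bigl(\partial_\nu w-\tfrac h2w\bigr).
\end{equation}
Take for $w$ the second or the third component. By \eqref{eq: robin}, $q\ge0$ on functions that are odd in $s$ or odd in $t$. The first component is positive, so $q\ge0$ also on functions supported in the interior of $F$.

Suppose that the second eigenvalue is negative. A second eigenfunction is then even in $s$ and in $t$. By Courant's theorem it has exactly two nodal domains, and each is invariant under both reflections. Each therefore contains a path between the two axes in the closed first quadrant that avoids the origin. Reflecting this path gives a loop around the origin. The two loops are disjoint, so one encloses the other. Hence one nodal domain is compactly contained in the interior of $F$. The restriction of the eigenfunction to it has $q<0$, a contradiction.

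\medskip
\noindent Step 2. \emph{Negative eigenfunctions of $Q_0$ are symmetric.}
Consider a mirror plane of $\Sigma^k$ containing the axis, with unit normal $v$, and put $w=n\cdot v$ on each curved face. Since the horizontal part of $n$ points into the wedge of its face, $w$ has one sign on each side of the mirror. It vanishes only on the middle curves of faces bisected by the mirror, and it vanishes simply there. So a facewise smooth function that is odd under the reflection has the form $f=wg$, with $g$ facewise smooth and even.

Along $\Gamma_i$, the normals of the two curved faces differ by the normal $\mm$ of the fin. Hence \eqref{eq: robin} and \eqref{eq: ground} give
\[
Q_0(wg)=\sum_i\int w_i^2|\nabla g_i|^2+\sum_i\int_{\Gamma_i}h\,w_iw_{i+1}(g_i-g_{i+1})^2 .
\]
If $\Gamma_i$ lies in the mirror, then $g_i=g_{i+1}$ on it. Otherwise $w_iw_{i+1}>0$. So $Q_0\ge0$ on odd functions.

The negative spectral subspace of $Q_0$ is invariant under all these reflections and contains no nonzero odd function. Each of its elements is therefore fixed by all of them. For such a function $Q_0(f)=k\,q(f_1)$, so by Step 1 the subspace has dimension at most one.
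\end{proof}

\end{document}
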